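# Bounded and diagonal local monomialization of morphisms

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Preliminaries
2. Frames in dimension 3
3. Frames in higher dimension
4. Monomialization
5. Obstructions

## Introduction

### Statement of the main results

Consider a system of equations
$$x_i=\delta_i\,y_1^{a_{i1}}\cdots y_n^{a_{in}},\qquad 1\le i\le n,\tag{$*$}$$
in which the $\delta_i$ are units, $a_{ij}\in\mathbb N$ and $\det(a_{ij})\neq0$. Cutkosky's monomialization theorem (Theorem A of [C1]) brings any generically finite morphism in characteristic zero to this form by monoidal transforms along a valuation. It gives no bound on the exponents. The simplest systems are the diagonal ones, and an example of Abhyankar (Theorem 12 of [Ab2]) shows that these cannot always be reached. We bound the exponents for every valuation, and we determine when monoidal transforms lead to diagonal systems on arbitrarily large models.

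Except in Theorem D, our hypotheses are those of [C1]. Thus $R\subset S$ are excellent regular local rings of equal dimension containing a field of characteristic zero, and $S$ dominates $R$. The extension $J\subset K$ of their quotient fields is finite, and $V$ is a valuation ring of $K$ dominating $S$, with valuation $\nu$. Writing $k(\cdot)$ for residue fields, put
$$\Gamma=\nu(J^\times),\quad\Gamma^*=\nu(K^\times),\quad A=\Gamma^*/\Gamma,\quad e=|A|,\quad n=\dim R-\operatorname{trdeg}_{k(R)}k(V).$$

A *monomialization* is a pair of sequences of monoidal transforms $R\to R'$, $S\to S'$ along $V$ such that $S'$ dominates $R'$ and $(*)$ holds for regular parameters of $R'$ and $S'$. We say that pairs with some property exist *cofinally* if $S'$ can be made to contain any given finite subset of $V$.

**Theorem A** (Bounded monomialization). *For every $V$ there exist, cofinally, monomializations with*
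$$|\det(a_{ij})|=e\qquad\text{and}\qquad a_{i1}+\cdots+a_{in}\le e\quad\text{for all }i,$$
*in which $(a_{ij})$ is block upper triangular with diagonal blocks of size at most $2$.*

Since $e\le[K:J]$, one finite list of matrices serves for all morphisms of a given dimension and degree, and for all valuations. The map $x=y^e$ attains the bound. When $K=J$, the theorem gives $R'=S'$, which is the local factorization theorem (Theorem G of [C1]).

**Theorem B** (Diagonalization). *Suppose that $V$ has rank $1$, and exclude the case where $n$ and the rational rank both equal $2$. Then there exist, cofinally, monomializations*
$$x_i=\delta_iy_i^{e_i},\qquad e_1\mid e_2\mid\cdots\mid e_n,\qquad A\cong\bigoplus\mathbb Z/e_i .$$

For arbitrary rank we need some notation. Let $0=p_0\subset\cdots\subset p_r$ be the primes of $V$, and let $\Gamma^*=\Gamma_0^*\supset\cdots\supset\Gamma_r^*=0$ be the isolated subgroups. Let $A_i$ be the image of $\Gamma_i^*$ in $A$.

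The $i$-th *layer* is the group $\Lambda_i^*=\Gamma^*_{i-1}/\Gamma_i^*\subset\mathbb R$ together with the image $\Lambda_i$ of $\Gamma\cap\Gamma_{i-1}^*$. We have $\Lambda_i^*/\Lambda_i=A_{i-1}/A_i$. Let $s_i$ be the rational rank of the layer, and put
$$h_i=\dim R_{p_i\cap R}-\operatorname{trdeg}_{k(R_{p_i\cap R})}k(V_{p_i}),\qquad t_i=h_i-h_{i-1}\ge s_i .$$

Call the layer *planar* if $s_i=t_i=2$. A planar layer *admits* a pair of positive integers $(e_1,e_2)$ if every finite set of positive elements of $\Lambda_i^*$ lies in $\mathbb N\gamma_1+\mathbb N\gamma_2$, for some basis $\gamma_1,\gamma_2>0$ of $\Lambda_i^*$ such that $e_1\gamma_1,e_2\gamma_2$ is a basis of $\Lambda_i$.

* A layer is *obstructed* if it is planar and admits no pair.
* A planar layer is *slack* if it admits a pair $(1,e_2)$.
* A nonplanar layer is *slack* if $A_{i-1}/A_i$ can be generated by fewer than $t_i$ elements. This always holds when $s_i<t_i$.

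**Theorem C.** *The following are equivalent.*

1) *Monomializations with a diagonal matrix exist cofinally.*

2) *There exist, cofinally, regular local rings $R'\subset S'$ with quotient fields $J\subset K$, essentially of finite type over $R$ and dominated by $V$, such that $S'$ is a localization of the integral closure of $R'$ in $K$.*

3) *Each $A_i$ is a direct summand of $A$, and for each obstructed layer $i$ there is a slack layer $j<i$.*

The main point is that 2) implies 1). If simultaneous resolution is cofinally possible by birational modifications of any kind, then it is possible by monoidal transforms of both given rings.

The method also applies to morphisms that are not generically finite. There we treat only rank 1.

**Theorem D** (Flat monomialization). *Let $J\subset K$ be any extension of algebraic function fields over a field $k$ of characteristic zero. Let $R\subset S$ be regular local rings essentially of finite type over $k$, with these quotient fields, both dominated by a rank $1$ valuation ring $V$ of $K$. Suppose that $V\cap J$ has rational rank $s\ge2$ and that $m=\operatorname{trdeg}_kJ-\operatorname{trdeg}_kk(V\cap J)\ge3$. Then there are sequences of monoidal transforms $R\to R'$, $S\to S'$ along $V$, with $S'$ dominating $R'$, and regular parameters such that*
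$$x_i=\delta_i\Big(\prod_{j\in P_i}y_j\Big)^{e_i},\qquad1\le i\le m,$$
*with units $\delta_i$ and disjoint sets $P_i$. In particular, $R'\to S'$ is flat.*

For $s\le1$ the monomial form of [C3] is already flat. So in rank 1, flatness can fail to be attainable only when $s=m=2$.

### Geometry and valuations

The closest earlier results are those of Cutkosky [C2] and of Cutkosky and Piltant [CP]. They obtain a regular $S'$ lying over a normal ring, which has toric singularities, and [CP] identifies the cokernel of the exponent matrix with $A$. In Theorems B and C the lower ring is regular too, and it is reached by monoidal transforms.

The combinatorial case $e=1$ is local strong factorization of toric maps. It is due to Christensen [Ch] in dimension 3 and to Karu [K] in general. Another proof is in [CS].

The following example is of Abhyankar's type. Take $x_1=y_1^2y_2$ and $x_2=y_1y_2^3$, with $\nu(y_1)=1$ and $\nu(y_2)=\varphi=(1+\sqrt5)/2$. Then $\Gamma^*=\mathbb Z[\varphi]$, and $\Gamma=\sqrt5\,\Gamma^*$ has index 5. A positive basis whose monoid contains $1$ and $\varphi$ consists of powers of $\varphi$, and none of these lies in $\Gamma$. So the layer is obstructed.

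Now add the equation $x_3=y_3$. The system can be diagonalized if $\nu(y_3)$ is a real number outside $\mathbb Q(\varphi)$, and also if $\nu(y_3)$ is infinitely large. Condition 3) fails if $\nu(y_3)$ is infinitely small.

### Overview of the proof

Cutkosky's theorem leaves us with positive bases of two lattices $M'\subset M$. A monomial monoidal transform subtracts one basis vector from another, and we want to make the two bases proportional term by term. From dimension 3 on, a refinement of a basis need not be obtainable by subtractions. This is the central difficulty.

In Chapter 2 we treat dimension 3. By Diophantine approximation we find a vector of very small value that can be brought into both bases while the other basis vectors remain much larger. Subtracting its multiples then lets us prescribe the rest of the algorithm. Chapter 3 is an induction on the dimension.

In Chapter 4 we return to rings, and remove blocks of size 2 by a nonmonomial change of a third variable. Chapter 5 proves the necessity of condition 3).

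## 1. Preliminaries

### Frames

Let $M$ be a lattice with a homomorphism $v$ to a totally ordered group. A *frame* is a basis on which $v$ is positive. A *subtraction* replaces a member $b$ of a basis by $b-b'$, where $b'$ is another member. A *descendant* of a frame is a frame obtained from it by subtractions and reordering. The intermediate bases are then frames too, since their members are nonnegative combinations of the final ones.

**Lemma 1.1** (Theorem 2 of [Z], Lemma 3.2 of [C1]). *If $v$ is real and injective, every frame has a descendant $B$ such that $\mathbb NB$ contains a given finite set of elements of positive value.*

In dimension 2, for such $v$, the descendants form a single chain, given by Euclid's algorithm. Along it the two values tend to $0$, and their ratio lies in $[1/2,2]$ infinitely often.

**Lemma 1.2.** *1) If neither row of a $2\times2$ matrix over $\mathbb N$ dominates the other, each row sum is at most the absolute value of the determinant.*

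*2) If $B,B_1$ are frames of one lattice of rank $2$ and $B\subset\mathbb NB_1$, then $B_1$ is a descendant of $B$.*

*Proof.* Order the rows $(a,b)$, $(c,d)$ so that $a>c$ and $d>b$. Then $ad-bc\ge a+d-1$, which gives 1). For 2), subtract a dominated row from the other as long as possible. By 1), this ends with a permutation matrix. ∎

### Birational transforms

Given a system $(*)$, let $M=\mathbb Z^n$ be the lattice of exponents of the $y_j$, with $v(m)=\nu(y^m)$. Let $B$ be its standard basis. The rows of $(a_{ij})$ form a frame $B'$ of a sublattice $M'$.

If $\nu(y_i)>\nu(y_j)$, the monoidal transform with center $(y_i,y_j)$ replaces the parameter $y_i$ by $y_i/y_j$. So descendants of $B$ and $B'$ determine sequences of monoidal transforms of the two rings. A Laurent monomial in $x$ is a unit times the corresponding monomial in $y$. Hence descendants with $B'\subset\mathbb NB$ give a new monomialization, whose matrix expresses $B'$ in terms of $B$. The same holds for rectangular matrices with independent rows.

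**Theorem 1.3** (Cutkosky). *For every finite $F\subset V$ there is a monomialization $R_0\subset S_0$ with $F\cap J\subset R_0$, $F\subset S_0$ and the following properties.*

1) *$p_i\cap R_0=(x_1,\dots,x_{h_i})$ and $p_i\cap S_0=(y_1,\dots,y_{h_i})$.*

2) *The matrix is block upper triangular. Its $i$-th diagonal block is the direct sum of an $s_i\times s_i$ matrix $g(i)$ and an identity matrix of size $t_i-s_i$.*

3) *The $s_i$ variables $y_j$ belonging to $g(i)$ have rationally independent values in $\Lambda_i^*$.*

This is Theorem 4.3 of [C1], applied after Theorems 1.6 and 1.7 there and the reduction preceding Theorem 4.3. Property 3) is part of the construction: it is stated in Theorem 3.12 of [C1] and carried through the proofs of Theorems 4.1 and 4.3. See also [C4] and, for function fields, Theorem 4.8 of [CP].

### Valuations

Every element of a regular local ring is a finite sum of distinct monomials in given parameters, with unit coefficients. This gives the following standard fact.

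**Lemma 1.4.** *Suppose that a valuation birationally dominates a regular local ring whose parameters have rationally independent values. Then these values generate the semigroup of values of the ring, and the two residue fields coincide.*

Fix a finite Galois extension $\tilde K/J$ containing $K$ and the $e$-th roots of unity. Fix an extension $\tilde V$ of $V$, with inertia group $I$ over $J$, and put $H=\operatorname{Gal}(\tilde K/K)$. In residue characteristic zero, the residue of $\sigma f/f$ defines a perfect pairing between an inertia group and the quotient of the value groups (Chapter VI, Section 12 of [ZS]). In particular, $I/(I\cap H)$ is dual to $A$.

For each $\sigma\notin I$ choose $f\in\tilde K$, integral over $V\cap J$, with $\sigma f-f$ a unit of $\tilde V$. Suppose that a normal local ring $R'$ of $J$, dominated by $V$, contains the coefficients of the minimal polynomials of these elements. Then the local ring $\tilde R'$ of $\tilde K$ above $R'$ dominated by $\tilde V$ has inertia group exactly $I$.

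We call $R'$ *large* if this equality of inertia groups holds for $V$ and, after localization, for each $V_{p_i}$. It is enough that $R'$ contain a certain finite subset of $V\cap J$.

For function fields, the next lemma is due to Cutkosky and Piltant [CP].

**Lemma 1.5.** *If $R_0$ is large in Theorem 1.3, then $\nu$ induces an isomorphism $M/M'\cong A$. The classes of the $y_j$ with $j>h_i$ generate $A_i$.*

*Proof.* Put $d=[M:M']$. Let $\omega$ be a monomial valuation dominating $S_0$, with independent values on the $y_j$. By Lemma 1.4, its ramification index over $J$ is $d$. Some extension of $\omega$ dominates the local ring of $\tilde K$ above $S_0$ chosen by $\tilde V$, and hence dominates $\tilde R_0$. Its inertia group $I_\omega$ therefore lies in $I$, and
$$d=[I_\omega:I_\omega\cap H]\le[I:I\cap H]=e .$$

It remains to show that a character $\chi$ of $A$ which is trivial on all $\nu(y_j)$ is trivial. Adjoin $d$-th roots of the $\delta_i$ to $S_0$, and localize at the center of an extension of $\nu$. The resulting ring $S''$ is regular, with parameters $\bar y_j$ that are unit multiples of the $y_j$ and satisfy $x_i=\prod\bar y_j^{a_{ij}}$. Thus $\bar y_j^{\,d}\in J$.

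Represent $\chi$ by an element $\sigma$ of the inertia group of a finite Galois extension of $J$ containing $S''$. Then $\sigma\bar y_j/\bar y_j$ is a root of unity with residue 1, so $\sigma$ fixes $R_0[\bar y]$. The ring $S''$ is unramified over $R_0[\bar y]$, and $\sigma$ agrees with the identity on residue fields. Hence $\sigma$ fixes $S''$, and $\chi$ is trivial.

Applied to the localizations at $p_i$, the same argument identifies $A/A_i$ with the cokernel of the upper left $h_i\times h_i$ block. This gives the last assertion. ∎

## 2. Frames in dimension 3

In Chapters 2 and 3 the homomorphism $v$ is real, and $e$ is an arbitrary positive integer.

**Lemma 2.1.** *There is a constant $\lambda(e)\ge1$ with the following property. Let $(b_1,b_2,c)$ and $(d_1,d_2,c)$ be bases of $M$, and let $(b_1',b_2',c)$ be a basis of a sublattice $M'$ of index $e$. Suppose that*
$$b_i,b_i'\in\mathbb Nd_1+\mathbb Nd_2+\mathbb Nc,\qquad v(d_i)>\lambda(e)v(c)>0\qquad(i=1,2).$$
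*Then $(b_1,b_2,c)$ and $(b_1',b_2',c)$ have descendants $(f_1,f_2,c)$ and $(e_1f_1,e_2f_2,c)$ with $e_1\mid e_2$. Here $v$ need not be injective.*

*Proof.* The two elementary matrices generate the finite group $SL_2(\mathbb Z/e)$ as a monoid. So each element has a lift to $SL_2(\mathbb Z)$ with nonnegative entries. Fix such lifts, and let $\lambda(e)$ bound their row sums.

Put $D=\mathbb Zd_1+\mathbb Zd_2$, so that $M'=(M'\cap D)\oplus\mathbb Zc$. Choose a basis $(f_1,f_2)$ of $D$, oriented like $(d_1,d_2)$, such that $(e_1f_1,e_2f_2)$ is a basis of $M'\cap D$ with $e_1\mid e_2$. This property of a basis depends only on its class modulo $eD$. We may therefore assume that $d_i=\sum g_{ij}f_j$, where $(g_{ij})$ is one of the fixed lifts.

Add multiples of $c$ to the $f_j$ so that $0<v(f_j)\le v(c)$. Now $d_i=\sum g_{ij}f_j+m_ic$, and $m_i>0$ because $v(d_i)>\lambda(e)v(c)$. So the $b_i$ are nonnegative combinations of $(f_1,f_2,c)$, and the $b_i'$ are nonnegative combinations of $(e_1f_1,e_2f_2,c)$. Subtract the multiples of $c$ and apply Lemma 1.2. ∎

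The next lemma is a Euclidean algorithm with bounds. Its cross product estimate is modelled on the inequality of Paley and Ursell [PU] for multidimensional continued fractions.

**Lemma 2.2.** *Let $B$ be a basis of a lattice $M\subset\mathbb R^3$. There is a constant $C$, depending only on $B$, with the following property. Suppose that a linear form $v_0$ is positive on $B$ and has kernel $\mathbb Zc\ne0$ in $M$. Then subtractions transform $B$ into a basis $(b_1,b_2,c)$ with*
$$v_0(b_i)>0,\qquad|b_i|\le C|c|,\qquad|b_i\times c|\le C|c| .$$

*Proof.* The coordinates of $c$ take both signs. Order $B$ and choose $\varepsilon=\pm1$ so that
$$c=\alpha_1z_1+\alpha_2z_2+\beta z_3,\qquad(z_1,z_2;z_3)=\varepsilon(b_1,b_2;-b_3),\qquad\alpha_i\ge0,\quad\beta\ge1 .$$

A *reduction* replaces $b_3$ by $b_3-j_1b_1-j_2b_2$, where $j_i=\lfloor\alpha_i/\beta\rfloor$. It replaces each $\alpha_i$ by its remainder modulo $\beta$, and $z_3$ by $z_3+j_1z_1+j_2z_2$. Begin with a reduction. If both remainders vanish, then $b_3=\pm c$ and we stop.

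Otherwise $v_0(b_3)>0$, and we order the basis so that $\beta>\alpha_1\ge\alpha_2$ and $\alpha_1\ge1$. As $\beta\ge2$, we have $b_1-b_3\ne\pm c$, so $v_0(b_1)\ne v_0(b_3)$. Subtract the smaller of $b_1,b_3$ from the larger. The new data are as follows.

* (a) If $v_0(b_1)>v_0(b_3)$, they are $(\alpha_1,\alpha_2;\beta-\alpha_1)$ and $(z_1+z_3,z_2;z_3)$.
* (b) If $v_0(b_1)<v_0(b_3)$, which forces $\alpha_2>0$, they are $(\beta,\beta-\alpha_1;\alpha_2)$ and $(z_1+z_3,-z_1;z_2)$, and $\varepsilon$ changes sign.

Now reduce and repeat. The process stops because $\beta$ decreases. If the last subtraction yields $b_3-b_i=-c$, make the opposite subtraction instead. So the final basis consists of $c$ and two vectors of positive value, each differing from $\pm z_1$ or $\pm z_2$ by $0$ or $c$.

Apart from signs, the only new vector entering the pair $z_1,z_2$ at a step is $z_1+z_3$. We have
$$(z_1+z_3)\times c=\Big(1-\frac{\alpha_1}\beta\Big)z_1\times c-\frac{\alpha_2}\beta\,z_2\times c .$$
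Since $\alpha_2\le\alpha_1$, the maximum of $|z_1\times c|$ and $|z_2\times c|$ never increases. This gives the bound on $|b_i\times c|$.

Let $O$ be the orthant spanned by the initial $z_1,z_2,z_3$. We claim that after each reduction
$$z_3,\quad z_1+z_2,\quad z_1+z_3,\quad z_2+z_3\ \in O.\tag{2.1}$$
This is clear after the first reduction. Use primes for the vectors after the next step and reduction. In both cases $z_1'$ and $z_1'+z_2'$ lie in $O$, so $kz_1'+lz_2'\in O$ whenever $k\ge l\ge0$.

In case (a) we have $j_1\ge j_2$, so $z_3'=z_3+t$ with $t\in O$. In case (b) we have $j_1\ge j_2+1$, because $\alpha_1\ge\alpha_2$, so $z_3'=z_1+z_2+z_3+t$ with $t\in O$. In both cases $z_3'\in O$ and $z_2'+z_3'=z_2+z_3+t\in O$. This proves (2.1).

Finally, $c-(z_1+z_3)$ equals
$$\alpha_2(z_1+z_2)+(\alpha_1-\alpha_2-1)(z_1+z_3)+(\beta-\alpha_1+\alpha_2)z_3\qquad\text{if }\alpha_2<\alpha_1,$$
$$(\alpha_1-1)(z_1+z_2)+(z_2+z_3)+(\beta-2)z_3\qquad\text{if }\alpha_2=\alpha_1 .$$
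Thus $z_1+z_3\in O\cap(c-O)$. Its coordinates in $B$ are bounded in absolute value by those of $c$, which gives the bound on $|b_i|$. ∎

**Lemma 2.3.** *Let $v\in\mathbb R^3$ be a unit vector with rationally independent coordinates. Let $c_0\in\mathbb Z^3$ and $\kappa\ge1$. There is a nonzero $c\equiv c_0\pmod{e\mathbb Z^3}$ such that $\kappa|c||c\cdot v|<1$ and*
$$|u\times v|>\kappa|c||c\cdot v|\quad\text{for all nonzero }u\in\mathbb Z^3\text{ with }u\cdot c=0,\ |u|\le\kappa|c|.\tag{2.2}$$

*Proof.* **Step 1.** We use best approximations. Start with any nonzero $w_0\in\mathbb Z^3$. Let $w_{k+1}$ minimize the positive number $u\cdot v$ among integer vectors with $|u\times v|<|w_k\times v|$. It exists by Minkowski's theorem. For $k\ge1$ the numbers $w_k\cdot v$ increase strictly to infinity. Put
$$w=w_k,\quad w'=w_{k+1},\quad X=w'\cdot v,\quad\delta=|w\times v|,\quad\mu=\frac1{X\delta^2},\quad\eta=\frac1{X\delta}.$$
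All limits below are taken as $k\to\infty$.

The cylinder $|u\cdot v|<X$, $|u\times v|<\delta$ contains no nonzero integer point. Hence $\mu\ge\pi/4$ and $\delta\to0$. It also follows that the triangle $0,w,w'$ has no integer points besides its vertices. So $w,w'$ is a basis of $\mathbb Z^3\cap g^\perp$, where $g=w\times w'$.

Consider the dual Euclidean norms
$$\|u\|^2=\frac{(u\cdot v)^2}{X^2}+\frac{|u\times v|^2}{\delta^2},\qquad\|c\|_*^2=X^2(c\cdot v)^2+\delta^2|c\times v|^2 .$$
For the first norm, $\mathbb Z^3$ has covolume $\mu$ and minimum at least 1, and $\|w\|,\|w'\|\le\sqrt2$. So the area spanned by $w,w'$ lies between $\sqrt3/2$ and $2$, and $\|g\|_*\le2/\mu$.

It follows that $|g\cdot v|\le2\delta^2\to0$, so $|g|\to\infty$. Since $|g\times v|\le2/\eta$, we obtain $\eta\to0$. This last observation goes back to Jarník.

**Step 2.** Choose $c^*\equiv c_0\pmod{e\mathbb Z^3}$ with
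$$1\le c^*\cdot w\le e,\qquad-e\le c^*\cdot w'\le-1 .$$
By the bounds on $w,w'$ and their area, the distance from $c^*$ to $\mathbb Rg$ in the norm $\|\cdot\|_*$ is bounded in terms of $e$. After adding a multiple of $eg$ to $c^*$, all the candidates
$$c^{(j)}=c^*+jeg,\qquad0\le j\le\mu+1,$$
satisfy $\|c^{(j)}\|_*\le C_1$, where $C_1$ depends only on $e$. For large $k$ we then have $|c^{(j)}\cdot v|\le C_1/X$ and $|c^{(j)}|\le2C_1/\delta$.

So every candidate satisfies the first inequality of the lemma for large $k$. Any $u$ violating (2.2) for a candidate lies in the convex body
$$D=\{\,|u|\le2\kappa C_1/\delta,\ \ |u\times v|\le2\kappa C_1^2\eta\,\}.$$

**Step 3.** We show that, for large $k$, the integer points of $D$ lie on at most $\max(1,\mu)$ lines through $0$. By Blichfeldt's inequality [B], a $d$-dimensional convex body containing $d+1$ affinely independent lattice points contains $O_d(\text{volume}/\text{covolume})$ lattice points.

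If the integer points of $D$ span $\mathbb R^3$, their number is $O(\eta^2/\delta)=O(\eta\mu)=o(\mu)$.

Suppose that they span a plane, with primitive normal $g'$. The section of $D$ by this plane has area $O(\eta/\delta)=O(\mu)$, so their number is $O(\mu/|g'|)$. For two independent such points $u,u'$ we have
$$|g'\cdot v|\le|(u\times u')\cdot v|\le|u\times v||u'\times v|=O(\eta^2).$$
Hence $|g'|\to\infty$, and the number is again $o(\mu)$. In the remaining case there is at most one line.

**Step 4.** A nonzero integer vector $u$ orthogonal to two candidates is orthogonal to $g$ and $c^*$. By our choice of signs, $\pm u$ is then a combination of $w,w'$ with positive integer coefficients. Thus $|u|\ge X=1/(\eta\delta)$, and $u\notin D$ for large $k$.

So each line of Step 3 excludes at most one candidate. There are more than $\max(1,\mu)$ candidates, so one of them satisfies (2.2). ∎

**Theorem 2.4.** *Let $M'\subset M$ be lattices of rank $3$, and let $v$ be injective. Any frames $B$ of $M$ and $B'$ of $M'$ have descendants $(f_1,f_2,f_3)$ and $(e_1f_1,e_2f_2,e_3f_3)$ with $e_1\mid e_2\mid e_3$.*

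*Proof.* Identify $M$ with $\mathbb Z^3$, and $v$ with a unit vector. After dividing $B'$ by an integer, $M'$ contains a primitive vector $c_0$ of $M$. Put $e=[M:M']$, and take $c$ from Lemma 2.3, with $\kappa$ to be chosen large.

The greatest common divisor of the coordinates of $c$ is prime to $e$. Dividing by it keeps $c$ in $M'$ and preserves the inequalities of the lemma. So we may assume that $c\in M'$ is primitive in $M$ and that $v(c)>0$.

Put $\theta(z)=z\cdot c/|c|^2$ and $v_0(z)=v(z-\theta(z)c)$. The kernel of $v_0$ in $M$ is $\mathbb Zc$. Since $|v-v_0|<1/\kappa$, the form $v_0$ is positive on $B$ and $B'$ for large $\kappa$. Lemma 2.2 transforms these into bases $(b_1,b_2,c)$ and $(b_1',b_2',c)$. Each of the four vectors $b=b_i,b_i'$ satisfies
$$v_0(b)>0,\qquad|\theta(b)|\le C,\qquad|b\times c|\le C|c|,$$
where $C$ does not depend on $\kappa$.

Give $M/\mathbb Zc$ the norm $|z\times c|/|c|$. Consider the cone spanned by its elements that have norm at most $C$ and positive value under $v_0$. Let $d_1,d_2$ be the primitive vectors on the two edges of this cone.

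These vectors form a basis of $M/\mathbb Zc$. Otherwise the triangle $0,d_1,-d_2$ would contain a lattice point $\alpha d_1-\beta d_2$ with $\alpha,\beta>0$. That point has norm at most $C$, yet neither it nor its negative lies in the cone, which is impossible.

Lift $d_i$ to $M$ so that $-C-1<\theta(d_i)\le-C$. Each of our four vectors is $b=n_1d_1+n_2d_2+mc$ with $n_i\ge0$ and $n_1+n_2\ge1$. Applying $\theta$ gives $m\ge0$.

Now apply (2.2) to $u=d_i\times c$. We have
$$u\times v=v_0(d_i)\,c-v(c)\,(d_i-\theta(d_i)c),\qquad|d_i-\theta(d_i)c|\le C .$$
Hence $v_0(d_i)>(\kappa-C)v(c)$, and so $v(d_i)>(\kappa-2C-1)v(c)$.

Take $\kappa>2C+1+\lambda(e)$. The two new bases are then frames for $v$, so they are descendants of $B$ and $B'$. Lemma 2.1 completes the proof. ∎

## 3. Frames in higher dimension

A *grouping* $\bar B$ of a frame $B$ is the family of sums over the parts of a partition of $B$. The next proof overlays two subdivided intervals, as in Rauzy induction for interval exchanges.

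**Lemma 3.1.** *Let $\bar B$ be a grouping of $B$ with $\ker v\subset\mathbb Z\bar B$. Then every descendant of $\bar B$ is a grouping of a descendant of $B$.*

*Proof.* It suffices to treat one subtraction $\bar b-\bar b'$. We maintain disjoint subsets $P,P',D$ of the current frame with
$$\bar b=\textstyle\sum P+\sum D,\qquad\bar b'=\sum P'+\sum D,$$
starting from $D=\emptyset$. Since $v(\bar b)>v(\bar b')$, the set $P$ is never empty.

While $P'$ is nonempty, choose $b\in P$ and $b'\in P'$. Their values differ, for otherwise $b-b'\in\mathbb Z\bar B$, and comparing coefficients gives $b-b'=\bar b-\bar b'$. Subtract the smaller from the larger, and move the smaller to $D$. This lowers $|P|+|P'|$. At the end, $\bar b'=\sum D$ and $\bar b-\bar b'=\sum P$. ∎

The following lemma sharpens the reduction of a linear form used in [Ch] and in Theorem 5.3 of [C1].

**Lemma 3.2.** *Let $M$ have rank at least $3$, let $v$ be injective, and let $u:M\to\mathbb Z$ be surjective. Every frame has a descendant on which $u$ takes the values $(1,-1,0,\dots,0)$.*

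*Proof.* Call a descendant *minimal* if it minimizes first $p=\max|u(b_i)|$, and then the number of indices attaining this maximum. In a minimal frame each of $p,-p$ occurs at most once, since a subtraction between equal entries produces a zero. Changing the sign of $u$ if necessary, assume that $u(b_1)=p$.

Suppose that $p>1$, and choose $b_2$ with $p\nmid u(b_2)$. If $0<u(b_j)<p$, then minimality forces $v(b_j)>v(b_1)$, and subtracting $b_1$ from $b_j$ gives another minimal frame. If the entry $-p$ also occurs, the same remark applies to negative entries. We could then subtract two fixed vectors from $b_2$ indefinitely, which is absurd.

So $|u(b_3)|<p$. Repeat the following step. If $u$ is positive on $b_2$ or $b_3$, subtract $b_1$ from that vector. Otherwise make a step of Euclid's algorithm on $b_2,b_3$. All the resulting frames are minimal, and $(u(b_2),u(b_3))$ stays nonzero modulo $p$.

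The vector $b_1$ can be subtracted only finitely often. After that, Lemma 1.1 shows that $u\le0$ on all elements of positive value in $\mathbb Zb_2+\mathbb Zb_3$. This is impossible, because $u$ is nonzero on that lattice and $v$ is nonzero on the kernel of $u$ in it.

Hence $p=1$. If $-1$ does not occur, subtract $b_2$ from $b_1$ as often as possible, and then subtract $b_1$ from $b_2$. ∎

**Lemma 3.3.** *Let $M$ have rank at least $3$, let $v$ be injective, and let $m\in M$ be primitive. Every frame has a descendant in which some coordinate of $m$ is prime to $e$.*

*Proof.* Write $m=\sum m_ib_i$, and minimize $d=\gcd(m_i,e)$ over all descendants and indices. If $d>1$, choose $j$ with $d\nmid m_j$, and a third index $k$.

Run Euclid's algorithm on $b_j,b_k$ until both values are below $v(b_i)/e$. This preserves $m_i$ and $\gcd(m_j,m_k)$, so we may still assume that $d\nmid m_j$. Choose $0\le t<e$ with $\gcd(m_j+tm_i,e)=\gcd(m_j,m_i,e)<d$. Subtracting $tb_j$ from $b_i$ replaces $m_j$ by $m_j+tm_i$, a contradiction. ∎

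**Theorem 3.4.** *Let $M'\subset M$ be lattices of the same rank $s\ge3$, and let $v$ be injective. Any frames $B$ of $M$ and $B'$ of $M'$ have descendants $(f_1,\dots,f_s)$ and $(e_1f_1,\dots,e_sf_s)$ with $e_1\mid\cdots\mid e_s$.*

*Proof.* We first prove, by induction on $s$, that frames of two commensurable lattices have descendants that are proportional term by term. This assertion is unaffected by positive rational rescaling of a frame. For $s=3$ it follows from Theorem 2.4.

Let $s\ge4$. Rescale so that now $M\subset M'$ and $M$ contains a primitive vector $m$ of $M'$. Put $e=[M':M]$. By Lemma 3.3 we may assume that the first coordinate function $u$ of $B'$ has $u(m)$ prime to $e$. Then $u(M)=\mathbb Z$.

By Lemmas 1.1 and 3.2, we may assume that $B'\subset\mathbb Q_{\ge0}B$ and that $u(B)=(1,-1,0,\dots,0)$. The frames
$$\bar B=(b_1+b_2,b_3,\dots,b_s),\qquad\bar B'=(b_2',\dots,b_s')$$
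span the same rational hyperplane $\ker u$. By induction they have proportional descendants.

Lift the descendant of $\bar B$ by Lemma 3.1. The new partition again consists of one pair and singletons. The form $u$ is $(1,-1)$ on the pair, since $u(M)=\mathbb Z$. So we may assume that $\bar B$ and $\bar B'$ are proportional.

Write $b_1'=\sum\gamma_jb_j$. Then $\gamma_j\ge0$ and $\gamma_1-\gamma_2=1$, so
$$b_1'-b_1=\gamma_2(b_1+b_2)+\sum_{j\ge3}\gamma_jb_j\in M'\cap\mathbb Q_{\ge0}\bar B'=\mathbb N\bar B'.$$
Subtractions therefore replace $b_1'$ by $b_1$. The first three members of $B$ and of $B'$ now span the same rational space, and the remaining members are proportional. The case $s=3$ completes the induction.

Return to the original scaling. Choose proportional descendants whose ratios $e_1\le\cdots\le e_s$ are lexicographically least. If $e_i\nmid e_j$ for some $i<j$, apply Theorem 2.4 to three indices including $i$ and $j$. It replaces their ratios by the invariant factors, which lowers the sequence. Hence $e_1\mid\cdots\mid e_s$. ∎

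## 4. Monomialization

Start from Theorem 1.3, with $R_0$ large and with $S_0$ containing the prescribed finite set. Divide $B$ and $B'$ into their blocks $B_i$ and $B_i'$ of size $t_i$.

Let $M_i$ be spanned by $B_{>i}=\bigcup_{j>i}B_j$. Then $M_i'=M'\cap M_i$ is spanned by $B'_{>i}$, and $M_i/M_i'\cong A_i$ by Lemma 1.5. The blocks $B_i$ and $B_i'$ project to frames of
$$L_i=M_{i-1}/M_i\ \supset\ L_i'=M'_{i-1}/M_i'$$
for the real homomorphism $\nu_i:L_i\to\Lambda_i^*$. Subtractions in these frames lift to $B$ and $B'$. Members of later blocks can be subtracted from members of the $i$-th block any number of times.

Write each $b'\in B_i'$ as $\ell(b')+\tau(b')$, with $\ell(b')\in\mathbb ZB_i$ and $\tau(b')\in M_i$. We call $\tau(b')$ its *tail*.

**Lemma 4.1.** *Suppose that $B'_{>i}\subset\mathbb NB_{>i}$ and that $\ell(b')\in\mathbb NB_i$ for all $b'\in B_i'$. Then the tails can be replaced by arbitrary elements of their classes modulo $M_i'$. This uses subtractions that change only $B_i$ and $B_i'$ and preserve their projections.*

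*Proof.* Let $\sigma$ be the sum of the members of $B'_{>i}$. Subtract $N\sigma$ from each member of $B_i$. Each tail increases by a positive multiple of $N\sigma$. For large $N$, it exceeds the desired tail by an element of $\mathbb NB'_{>i}$, which we subtract from $b'$. ∎

### Proof of Theorem A

If $s_i\ge3$, make $g(i)$ diagonal by Theorem 3.4. If $s_i=2$, subtract a dominated row of $g(i)$ from the other as long as possible. In every case, using Lemma 1.2, the row sums of the $i$-th diagonal block are now at most $|A_{i-1}/A_i|$.

Every class in $M_i/M_i'$ is represented by a sum of at most $|A_i|-1$ members of $B_{>i}$. Indeed, the partial sums of a shortest representation lie in distinct classes. Apply Lemma 4.1 for $i=r-1,\dots,1$, with such representatives as tails. Then $B'\subset\mathbb NB$, and each row of the $i$-th block has sum at most
$$|A_{i-1}/A_i|+|A_i|-1\le|A_{i-1}|\le e .$$
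The determinant is $\pm e$ by Lemma 1.5. ∎

**Lemma 4.2.** *Suppose that $(*)$ splits into equations for $x_1,x_2$ in $y_1,y_2$, the equation $x_3=\delta_3y_3$, and equations in the other variables. Suppose that $\nu(y_1),\nu(y_2)\in\Gamma^*_{i-1}$ have rationally independent images in $\Lambda_i^*$, and that $y_3\in p_i$.*

*Then monoidal transforms make the first three equations diagonal, with exponents $1\mid e_1\mid e_2$. The three new variables lie in $p_i$, and the other variables are unchanged.*

*Proof.* Let $(b_1,b_2)$ and $(b_1',b_2')$ be the frames of the first two equations. Let $L\supset L'$ be their lattices, of index $d$, and let $v$ be the value in $\Lambda_i^*$.

Run Euclid's algorithm on $(b_1,b_2)$ until both values lie in $[a,2a]$, where $a$ may be taken arbitrarily small. Then subtract dominated rows. By Lemma 1.2, the entries of the $2\times2$ matrix are at most $d$, and $a\le v(b_j')\le2da$.

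By the pigeonhole principle there is $z\in dL\subset L'$ with $0<\lambda(d)v(z)<a$ whose coordinates are bounded in terms of $d$. Its coordinates in $(b_1',b_2')$ are also bounded in terms of $d$. They have opposite signs, since $0<v(z)<a$. After reindexing,
$$z=m_1b_1'-m_2b_2',\qquad m_1,m_2>0,\qquad m_1v(b_1')=O_d(a).$$

For small $a$ we therefore have $\nu(x_1^{m_1})<\nu(x_3)$, where $x_1$ is the current parameter. Replace both $x_3$ and $y_3$ by $x_3+x_1^{m_1}$. This is a change of regular parameters in both rings.

The new common basis vector $c_0$ has value $m_1v(b_1')$. Since $b_2'\in\mathbb Nb_1+\mathbb Nb_2$, subtractions replace $c_0$ in both frames by $c=c_0-m_2b_2'$. Now $v(c)=v(z)$, and Lemma 2.1 applies with $d_j=b_j$. ∎

### Proof of Theorem B

Here $r=1$. If $s_1=1$, Theorem 1.3 already gives a diagonal matrix. If $s_1\ge3$, apply Theorem 3.4 to $g(1)$. If $s_1=2<n$, apply Lemma 4.2. The exponents are identified by Lemma 1.5. ∎

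### Proof that 3) implies 1) in Theorem C

We first remove the tails, for $i=r-1,\dots,1$. Let $\pi:A\to A_i$ be a projection. From each $b\in B_i$ subtract an element of $\mathbb NB_{>i}$ whose class is $\pi([b])$. Then $\pi$ vanishes on the classes of $B_i$.

For $b'\in B_i'$ we have $[b']=0$, and so $[\tau(b')]=\pi([\tau(b')])=0$. By Lemma 4.1 we can make the tails zero. The system now splits into $r$ independent systems, one for each layer.

We diagonalize these in increasing order of $i$. A nonplanar layer is treated as in Theorem B. If it is slack, one of its exponents is then 1. If a planar layer follows a slack layer, an equation of exponent 1 in a variable of $p_i$ is available. Lemma 4.2 then diagonalizes the layer and leaves another such equation for later use.

Finally, consider a planar layer $i$ that follows no slack layer. Then $s_j=t_j$ for all $j\le i$. Lemma 1.4, applied at $p_i$, shows that $\nu_i$ identifies $L_i'\subset L_i$ with $\Lambda_i\subset\Lambda_i^*$.

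By 3), the layer admits a pair $(e_1,e_2)$, and we take $e_1=1$ if the layer is slack. Choose a corresponding basis $(\gamma_1,\gamma_2)$ whose monoid contains both current frames. By Lemma 1.2, $(\gamma_1,\gamma_2)$ and $(e_1\gamma_1,e_2\gamma_2)$ are descendants of these frames. ∎

### Proof of Theorem D

Let $s^*$ be the rational rank of $V$. By Theorem 9.1 of [C3], after monoidal transforms there are regular parameters with
$$x_i=\delta_i\prod_{j\le s^*}y_j^{a_{ij}}\quad(i\le s),\qquad x_{s+i}=y_{s^*+i}\quad(1\le i\le m-s),$$
where $(a_{ij})$ has rank $s$ and $\nu(y_1),\dots,\nu(y_{s^*})$ are rationally independent.

Let $L$ be the saturation of the row lattice in $M=\mathbb Z^{s^*}$. Join $M$ to $L$ by a chain of saturated sublattices, each of corank 1 in its predecessor. At each step apply Lemma 3.2, lift by Lemma 3.1, and merge the two parts on which the form is $1$ and $-1$. This is possible because $s\ge2$. We obtain a descendant of $B$ with a grouping $\bar B$ that is a frame of $L$.

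If $s\ge3$, apply Theorem 3.4 to $\bar B$ and $B'$, and lift by Lemma 3.1.

If $s=2$, use the proof of Lemma 4.2 instead, with $\bar B$ as the first frame and $x_3=y_{s^*+1}$ as the extra variable. Lemma 3.1 still applies, because the kernel of $v$ on $M\oplus\mathbb Zc_0$ is generated by $c_0-m_1b_1'\in L\oplus\mathbb Zc_0$.

This gives the stated form. The $x_i$ are then a regular sequence in $S'$, so $S'$ is flat over $R'$. ∎

## 5. Obstructions

We complete the proof of Theorem C. The implication from 1) to 2) is Zariski's Main Theorem. Assume 2).

### The grading

Put $J_1=\tilde K^I$ and $K_1=KJ_1$. These fields have value groups $\Gamma$ and $\Gamma^*$, and $G=\operatorname{Gal}(K_1/J_1)=I/(I\cap H)$ is dual to $A$. The eigenspaces of $G$ grade $K_1$ by $A$. A nonzero element of degree $a$ has its value in the class $a$. So the value of any element is the least value of its homogeneous components.

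Fix $R_0\subset S_0$ as in Theorem 1.3, with $R_0$ large. Take $R'\subset S'$ as in 2), with $S'$ dominating $S_0$. Then $R'=S'\cap J$ is large.

Let $R_1\subset S_1$ be the local rings of $J_1\subset K_1$ above $R'$ that are dominated by $\tilde V$. By enlarging $S'$, we can make $S_1$ contain any given finite subset of $\tilde V\cap K_1$.

Since $R'$ is large, $R_1$ and $S_1$ are localizations of étale extensions of $R'$ and $S'$ (Chapter X of [R]), so they are regular. Moreover, $S_1$ is finite over $R_1=S_1^G$, and $G$ acts trivially on $k(S_1)$.

Choose homogeneous regular parameters $w_k$ of $S_1$, of degrees $\chi_k$. By Serre's theorem [S], the regularity of $S_1^G$ implies that $G$ is generated by pseudo-reflections of the cotangent space. The action is faithful and diagonal, so
$$A=\bigoplus_k\langle\chi_k\rangle .$$
By Nakayama's lemma, $S_1=R_1[w_1,\dots,w_n]$. Hence every homogeneous element of $S_1$ has the form
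$$\rho\prod_kw_k^{\alpha_k},\qquad\rho\in R_1,\quad0\le\alpha_k<\operatorname{ord}\chi_k.\tag{5.1}$$

### The subgroups $A_i$

Let $q_i\subset S_1$ be the center corresponding to $p_i$. It has height $h_i$, by the dimension formula. If $w_k\notin q_i$, then $\chi_k\in A_i$.

Conversely, we may assume that for each $a\in A_i$ the ring $S_1$ contains a homogeneous element of degree $a$ with value in $\Gamma_i^*$. This element is not in $q_i$. So (5.1) gives
$$A_i=\bigoplus_{w_k\notin q_i}\langle\chi_k\rangle,$$
which is a direct summand of $A$. Putting $E_i=\{k:\chi_k\ne0,\ w_k\in q_i\setminus q_{i-1}\}$, we also obtain
$$A_{i-1}/A_i\cong\bigoplus_{k\in E_i}\langle\chi_k\rangle.\tag{5.2}$$

### The planar layers

Suppose that layer $i$ is obstructed and that no earlier layer is slack. Then $s_j=t_j$ for all $j\le i$.

For each planar layer $j\le i$, only finitely many pairs $(e_1,e_2)$ have product $|A_{j-1}/A_j|$. Choose a finite set $W_j$ of positive elements of $\Lambda_j^*$ that witnesses the failure of all those pairs which the layer does not admit. We may assume that $W_j$ lies in the semigroup $\Sigma_j\subset\Lambda_j^*$ of values of $S_1\setminus q_{j-1}$.

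We proceed by induction on $j\le i$. Assume that $|E_l|=t_l$ for all $l<j$. Comparing heights shows that $q_{j-1}$ is generated by the $w_k$ with $k\in E_1\cup\cdots\cup E_{j-1}$. Therefore $T=(S_1/q_{j-1})_{q_j}$ is regular of dimension $t_j$, and $|E_j|\le t_j$.

If layer $j$ is nonplanar, then $j<i$ and the layer is not slack. So (5.2) gives $|E_j|=t_j$.

Suppose that layer $j$ is planar. The local ring $S^\circ$ of $K_1$ above $S_0$ is a localization of an étale extension of $S_0$. So it has the parameters $y_k$, and its centers are still generated as in Theorem 1.3. Form $T^\circ$ from $S^\circ$ as $T$ was formed from $S_1$.

By Lemma 1.4, applied at $p_{j-1}$ and $p_j$, the ring $T$ birationally dominates $T^\circ$, and the values of the two parameters of $T^\circ$ form a basis of $\Lambda_j^*$. By Abhyankar's factorization theorem for two dimensional regular local rings (Theorem 3 of [Ab1]), $T$ is an iterated quadratic transform of $T^\circ$. Consequently
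$$\Sigma_j=\mathbb N\gamma_1+\mathbb N\gamma_2$$
for a positive basis $\gamma_1,\gamma_2$ of $\Lambda_j^*$.

By (5.1), $\Sigma_j$ is generated by $\Sigma_j\cap\Lambda_j$ and the values of the $w_k$ with $k\in E_j$. So each of $\gamma_1,\gamma_2$ either lies in $\Lambda_j$ or is the value of such a $w_k$.

The classes of $\gamma_1,\gamma_2$ generate $A_{j-1}/A_j$. By (5.2), this group is therefore the direct sum of the two cyclic groups they generate, and exactly $|E_j|$ of these are nontrivial. If $e_1,e_2$ are their orders, then $e_1\gamma_1,e_2\gamma_2$ is a basis of $\Lambda_j$. Since $W_j\subset\Sigma_j$, the layer admits $(e_1,e_2)$.

For $j<i$ the layer is not slack, so $|E_j|=2=t_j$ and the induction continues. For $j=i$ we contradict the assumption that the layer is obstructed. This proves 3). ∎

## References

The numbering of results in [C1] and [C3] is that of the arXiv versions.

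[Ab1] Abhyankar, S., On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321–348.

[Ab2] Abhyankar, S., Simultaneous resolution for algebraic surfaces, Amer. J. Math. 78 (1956), 761–790.

[B] Blichfeldt, H. F., Notes on geometry of numbers, Bull. Amer. Math. Soc. 27 (1921), 150–153.

[Ch] Christensen, C., Strong domination/weak factorization of three dimensional regular local rings, J. Indian Math. Soc. 45 (1981), 21–47.

[C1] Cutkosky, S. D., Local factorization and monomialization of morphisms, arXiv:math/9803078; published in Astérisque 260 (1999).

[C2] Cutkosky, S. D., Simultaneous resolution of singularities, Proc. Amer. Math. Soc. 128 (2000), 1905–1910.

[C3] Cutkosky, S. D., Local monomialization of transcendental extensions, Ann. Inst. Fourier 55 (2005), 1517–1586; arXiv:math/0212184.

[C4] Cutkosky, S. D., A stronger local monomialization theorem, arXiv:1612.00678.

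[CP] Cutkosky, S. D. and Piltant, O., Ramification of valuations, Adv. Math. 183 (2004), 1–79.

[CS] Cutkosky, S. D. and Srinivasan, H., Factorizations of birational extensions of local rings, Illinois J. Math. 51 (2007), 41–56.

[K] Karu, K., Local strong factorization of toric birational maps, J. Algebraic Geom. 14 (2005), 165–175.

[PU] Paley, R. E. A. C. and Ursell, H. D., Continued fractions in several dimensions, Proc. Cambridge Philos. Soc. 26 (1930), 127–144.

[R] Raynaud, M., Anneaux locaux henséliens, Lecture Notes in Math. 169, Springer (1970).

[S] Serre, J.-P., Groupes finis d'automorphismes d'anneaux locaux réguliers, Colloque d'Algèbre (Paris, 1967), Exp. 8.

[Z] Zariski, O., Local uniformization on algebraic varieties, Ann. of Math. 41 (1940), 852–896.

[ZS] Zariski, O. and Samuel, P., Commutative Algebra II, Van Nostrand, Princeton (1960).
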